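\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Algebraic elements and real rank zero in $C^*$-algebras}
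\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element of a $C^*$-algebra is algebraic if it is annihilated by a nonzero polynomial.
We determine the norm closure of the algebraic elements in every unital $C^*$-algebra of real rank zero.
It consists of the elements all of whose scalar translates are limits of invertible elements connected to the identity.
This extends the theorem of Apostol, Foia\c s, and Voiculescu for Hilbert space operators, and it requires no simplicity, cancellation, or traces.
The approximants can be chosen similar to normal elements with finite spectrum, with a condition number that depends only on the relative error.
In particular, in real rank zero the algebraic elements are dense exactly when the stable rank is one and the $K_1$-group is trivial.
\end{abstract}

\maketitle

\section{Introduction}

An element $T$ of a unital $C^*$-algebra $\cA$ is \emph{algebraic} if $p(T)=0$ for some nonzero polynomial $p$.
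We call $T$ \emph{diagonalizable} if it is similar in $\cA$ to a normal element with finite spectrum.
Voiculescu \cite{Voi} proved that, on a separable Hilbert space, the norm limits of algebraic operators are the biquasitriangular operators.
By the theorem of Apostol, Foia\c s, and Voiculescu \cite{AFV}, these are the operators $T$ for which $T-\lambda$ has index zero whenever it is semi-Fredholm.
Finding a counterpart of this description in $C^*$-algebras is among the problems raised by Marcoux \cite{Mar22}.

A natural setting for the problem is \emph{real rank zero} \cite{BP}, which means that every self-adjoint element is a limit of self-adjoint elements with finite spectrum.
Write $\GL_0(\cA)$ for the identity component of the invertible group $\GL(\cA)$.
Following \cite{KS}, put
\begin{equation*}
 d_1(T)=\sup_{\lambda\in\mathbb C}\dist\bigl(T-\lambda,\GL_0(\cA)\bigr).
\end{equation*}
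Extending work of Lin \cite{Lin96}, Friis and R\o rdam \cite[Theorem~3.2]{FR} proved that, in real rank zero, a normal element $T$ is a limit of normal elements with finite spectrum if and only if $d_1(T)=0$.
Kachkovskiy and Safarov \cite{KS} obtained a quantitative version for almost normal elements, and Skoufranis \cite{Sko} studied normal limits of nilpotent elements in several classes of $C^*$-algebras.
Our first result removes the normality assumption and solves the problem for all unital $C^*$-algebras of real rank zero.

\begin{theorem}\label{thm main}
For an element $T$ of a unital $C^*$-algebra $\cA$ of real rank zero, the conditions below are equivalent:
\begin{enumerate}
\item[$(1)$] $T-\lambda$ belongs to the closure of $\GL_0(\cA)$ for every $\lambda\in\mathbb C$;
\item[$(2)$] $T$ is a norm limit of elements with finite spectrum;
\item[$(3)$] $T$ is a norm limit of algebraic elements;
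\item[$(4)$] $T$ is a norm limit of diagonalizable elements.
\end{enumerate}
\end{theorem}

The substance of the theorem is the implication $(1)\Rightarrow(4)$.
For operators on a separable Hilbert space, condition $(1)$ is the index condition above (see \cite[Remark~1.3]{KS}), so we recover the classical result.
The hypothesis on the real rank cannot be dropped: the coordinate function in $C([0,1])$ satisfies $(1)$ but not $(2)$.

Since Theorem~\ref{thm main} applies to arbitrary products of algebras of real rank zero, the approximation is uniform in both the element and the algebra.

\begin{theorem}\label{thm uniform}
For every $\eps>0$ there are $\delta>0$ and $\kappa\ge1$ with the following property.
If $\cA$ is a unital $C^*$-algebra of real rank zero and $T\in\cA$ satisfies $\|T\|\le1$ and $d_1(T)\le\delta$, then there are an invertible $X\in\cA$ and a normal $N\in\cA$, with at most $\kappa$ points in its spectrum, such that
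\begin{equation*}
 \|T-XNX^{-1}\|<\eps,\qquad \|X\|\,\|X^{-1}\|\le\kappa.
\end{equation*}
\end{theorem}

Every matrix $T$ has $d_1(T)=0$.
For $n\times n$ matrices, Banks, Kulkarni, Mukherjee, and Srivastava \cite{BKMS} proved a conjecture of Davies \cite{Dav} by bounding the condition number by $4n^{3/2}(1+\eps^{-1})$.
The bound in Theorem~\ref{thm uniform} does not depend on $n$, although our proof gives no explicit dependence on $\eps$.

We turn to the density of the algebraic elements.
The algebra $\cA$ has \emph{stable rank one} when $\GL(\cA)$ is dense, and it is \emph{$*$-clean} when each of its elements differs from some projection by an invertible element.

\begin{theorem}\label{thm density}
For a unital $C^*$-algebra $\cA$ of real rank zero, the conditions below are equivalent:
\begin{enumerate}
\item[$(1)$] the algebraic elements are dense in $\cA$;
\item[$(2)$] the diagonalizable elements are dense in $\cA$;
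\item[$(3)$] $\cA$ has stable rank one and $K_1(\cA)=\{0\}$;
\item[$(4)$] $\cA$ is $*$-clean.
\end{enumerate}
\end{theorem}

The equivalence of $(3)$ and $(4)$ is due to Cui, Ma, and Yuan \cite[Theorem~1.3]{CMY}.
Corollary~\ref{cor consequences} specializes our results to von Neumann algebras and to simple algebras.
It also shows that every quasidiagonal operator is a limit of algebraic quasidiagonal operators, a question recorded as open in \cite{Mar20}.

The inequality $d_1(T)\le\|T-T'\|$ holds for every algebraic $T'$, and Theorem~\ref{thm uniform} is a qualitative converse.
We do not know whether the inequality is always sharp.

\begin{question}
In a unital $C^*$-algebra of real rank zero, is the distance from $T$ to the algebraic elements always equal to $d_1(T)$?
\end{question}

As in \cite{FR}, we first remove finitely many points from the spectrum and then remove the lines through them.
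For normal elements, both steps use functional calculus.
We replace it by polynomial interpolation in the first step and by an algebraic Riccati equation in the second.
The Riccati equation gives a similarity that makes $T$ almost normal near a given line.
This similarity is badly conditioned, so the main difficulty is to construct a perturbation that stays small when the similarity is undone.
We check that the perturbed element has no spectrum on the line by multiplying it by an invertible self-adjoint element and obtaining a positive real part.
This last device goes back to the inertia theory of Lyapunov and of Ostrowski and Schneider \cite{OS}, and it is used for clean decompositions in \cite[Lemma~2.2]{CMY}.

Section~\ref{sec riccati} contains the estimates for the Riccati equation.
Section~\ref{sec line} shows how to remove a line from the spectrum.
The three theorems and their consequences are proved in Section~\ref{sec algebraic}.

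\section{The Riccati equation and weighted estimates}\label{sec riccati}

In this section $\cA$ is an arbitrary unital $C^*$-algebra.
We often use the standard fact that $\re X\ge c>0$ implies that $X$ is invertible and $\|X^{-1}\|\le c^{-1}$.
If $L\in\cA$ is self-adjoint and $X\in\cA$, the three lines theorem gives
\begin{equation}\label{equ three-lines}
 \|e^{-zL}Xe^{zL}\|\le\max\bigl\{\|e^{-L}Xe^{L}\|,\|e^{L}Xe^{-L}\|\bigr\}\qquad(|\re z|\le1).
\end{equation}
For self-adjoint $B$, we write
\begin{equation*}
 \|B\|_L=\|e^{-L}Be^{L}\|=\|e^{L}Be^{-L}\|.
\end{equation*}
Our first lemma collects what this weighted norm controls.

\begin{lemma}\label{lem weighted}
Suppose that $L,B\in\cA$ are self-adjoint, $0<\beta\le1$, and $\Phi=\sech(\beta L)$.
Then
\begin{enumerate}
\item[$(1)$] $\|B\|\le\|B\|_L$ and $\|[L,B]\|\le\|B\|_L$;
\item[$(2)$] $\|\Phi^{-1}B\Phi-B\|\le4\beta\|B\|_L$ and $\|\Phi^{-1}[B,\tanh(\beta L)]\Phi^{-1}\|\le2\beta\|B\|_L$;
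\item[$(3)$] $\re(B\sinh2L)\ge-\|B\|_L\cosh2L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{equ three-lines}, the entire function $B(z)=e^{-zL}Be^{zL}$ is bounded by $\|B\|_L$ on the closed unit disc.
Cauchy's estimates give $(1)$, and the Schwarz lemma gives $\|B(\pm\beta)-B\|\le2\beta\|B\|_L$.
Since the elements $\frac12e^{\pm\beta L}\Phi$ are positive with sum $I$, assertion $(2)$ follows from
\begin{align*}
 \Phi^{-1}B\Phi-B&=\sum_{\pm}\bigl(B(\mp\beta)-B\bigr)\tfrac12e^{\pm\beta L}\Phi,\\
 \Phi^{-1}[B,\tanh(\beta L)]\Phi^{-1}&=\tfrac12\bigl(B(\beta)-B(-\beta)\bigr).
\end{align*}
Finally, $\re(Be^{\pm2L})=e^{\pm L}\bigl(\re B(\pm1)\bigr)e^{\pm L}$, which gives $(3)$.
\end{proof}

The equation in the next lemma comes from linear-quadratic control; see Bunce \cite{Bun} for control theory over $C^*$-algebras.
We give a direct proof of the case that we need.

\begin{lemma}\label{lem riccati}
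For every contraction $T\in\cA$ and every $0<\eps\le1$, there is a positive invertible $P\in\cA$ such that
\begin{equation}\label{equ riccati}
 PT+T^*P=\eps(P^2-I).
\end{equation}
Every such $P$ satisfies $\eps\|P\|\le3$ and $\eps\|P^{-1}\|\le3$.
\end{lemma}

\begin{proof}
A solution satisfies $\eps\|P\|^2\le\eps+2\|P\|$, whence $\eps\|P\|\le3$.
Its inverse solves the equation for $-T^*$, so $\eps\|P^{-1}\|\le3$ as well.

Suppose that $P$ solves the equation for a contraction $T_0$, and put $C=T_0-\eps P$.
Then
\begin{equation*}
 \re(P^{1/2}CP^{-1/2})=-\tfrac\eps2(P+P^{-1})\le-\eps,
\end{equation*}
so $\|e^{sC}\|\le3\eps^{-1}e^{-\eps s}$ for $s\ge0$.
For self-adjoint $X$, the element $P+X$ solves the equation for $T_0+V$ if and only if
\begin{equation*}
 XC+C^*X=-R(X),\qquad R(X)=(P+X)V+V^*(P+X)-\eps X^2.
\end{equation*}
This holds whenever $X=\int_0^\infty e^{sC^*}R(X)e^{sC}\,ds$.
By the contraction principle, there is $r>0$, depending only on $\eps$, such that this integral equation has a self-adjoint solution with $\|X\|<\eps/3$ whenever $\|V\|\le r$.
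Then $P+X$ is positive and invertible.
Starting from $T_0=0$ and $P=I$, we reach $T$ in finitely many steps along the segment from $0$ to $T$.
\end{proof}

The condition number of $P^{1/2}$ may be of order $\eps^{-1}$.
Nevertheless, conjugation by $P^{1/2}$ keeps each resolvent of $T$ bounded as $\eps\to0$.

\begin{lemma}\label{lem resolvent}
With $T,\eps,P$ as in Lemma~\ref{lem riccati}, put $L=\frac12\log P$ and $S=e^LTe^{-L}$.
Then
\begin{equation*}
 S=F+iH,\qquad F=\eps\sinh2L,\qquad H=H^*,\qquad\|H\|_L\le3.
\end{equation*}
For each $\mu\notin\sigma(T)$, the norm $\|(S-\mu)^{-1}\|$ has a bound independent of $\eps$.
\end{lemma}

\begin{proof}
Equation \eqref{equ riccati} says that $\re S=\frac\eps2(P-P^{-1})=F$.
Since $\|F\|\le3/2$ and $ie^{-L}He^L=T-F$, we have $\|H\|_L\le3$.

Replacing $(T,P,\mu)$ by $(-T^*,P^{-1},-\bar\mu)$ replaces $S-\mu$ by $-(S-\mu)^*$.
We may therefore assume that $\re\mu\ge0$.
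Put $X=T-\mu$ and $\Delta=\eps P$.
Since $\re(S-\Delta)=-\eps\cosh2L$, the inverse $G=(S-\Delta-\mu)^{-1}$ exists.
If $\re\mu>0$, then $\|G\|\le1/\re\mu$.

If $\re\mu=0$, then \eqref{equ riccati} holds with $X$ in place of $T$.
It follows that
\begin{gather*}
 (X-\eps P)^*(X-\eps P)=X^*X+\eps^2,\qquad
 (X+\eps P^{-1})(X+\eps P^{-1})^*=XX^*+\eps^2,\\
 P(X-\eps P)P^{-1}=-(X+\eps P^{-1})^*.
\end{gather*}
Hence both $e^{-L}Ge^L=(X-\eps P)^{-1}$ and $e^LGe^{-L}=P(X-\eps P)^{-1}P^{-1}$ have norm at most $\|X^{-1}\|$.
By \eqref{equ three-lines}, $\|G\|\le\|X^{-1}\|$.

In either case, two applications of the resolvent identity give
\begin{equation*}
 (S-\mu)^{-1}=G-G\Delta G+G\Delta(S-\mu)^{-1}\Delta G.
\end{equation*}
Here $\Delta(S-\mu)^{-1}\Delta=\Delta^{3/2}X^{-1}\Delta^{1/2}$ and $\|\Delta\|\le3$, so every term is bounded independently of $\eps$.
\end{proof}

\section{Removing a line from the spectrum}\label{sec line}

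Throughout this section, $\cA$ is a unital $C^*$-algebra of real rank zero.
We use the theorem of Kachkovskiy and Safarov \cite[Theorem~1.1]{KS}: there is a universal constant $C$ such that, for every $N\in\cA$,
\begin{equation}\label{equ KS}
 \dist(N,\mathcal N_f)\le C\bigl(\|[N,N^*]\|^{1/2}+d_1(N)\bigr),
\end{equation}
where $\mathcal N_f$ is the set of normal elements of $\cA$ with finite spectrum.

\begin{definition}
Let $\eta>0$.
A line $\ell\subseteq\mathbb C$ is \emph{$\eta$-admissible} for $T\in\cA$ if there is a closed discrete set $M\subseteq\ell$ such that every point of $\ell$ is within $\eta$ of $M$ and $T-\mu\in\GL_0(\cA)$ for all $\mu\in M$.
\end{definition}

The next proposition is the main step of the paper.
Its bound on the perturbation does not involve the norms of the inverses $(T-\mu)^{-1}$.

\begin{proposition}\label{prop line}
Suppose that $\ell$ is $\eta$-admissible for $T\in\cA$.
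Let $K\subseteq\mathbb C\setminus\sigma(T)$ be a compact set with $\dist(K,\sigma(T)\cap\ell)>2\eta$.
Then there is $E\in\cA$ such that
\begin{equation*}
 \|E\|\le2\eta,\qquad\sigma(T+E)\cap\ell=\varnothing,\qquad
 \sigma(T+sE)\cap K=\varnothing\quad(0\le s\le1).
\end{equation*}
\end{proposition}

We fix the notation for the proof and then prepare three lemmas.
After a complex affine change of variable, which also rescales $\eta$, we may assume that $\ell=i\mathbb R$ and $\|T\|\le1$.
Choose
\begin{equation*}
 -8=t_0<t_1<\dots<t_m=8,\qquad t_j-t_{j-1}\le2\eta,\qquad T+it_j\in\GL_0(\cA).
\end{equation*}
Put $u_j=(t_{j-1}+t_j)/2$ for $1\le j\le m$, and
\begin{equation*}
 J_0=[-8,u_1),\qquad J_k=(u_k,u_{k+1})\quad(0<k<m),\qquad J_m=(u_m,8].
\end{equation*}
Choose $0<w\le1$ such that $\dist(-it_j,\sigma(T))\ge w$ for every $j$.

For $n\ge1$, let $L_n,S_n,F_n,H_n$ be given by Lemma~\ref{lem resolvent} with $\eps=\eps_n=e^{-n^2}$.
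Fix a smooth nondecreasing function $g$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.
Define
\begin{gather*}
 Y_n=8\tanh(L_n/n),\qquad\Phi_n=\sech(L_n/n),\qquad x_{j,n}=n\artanh(u_j/8),\\
 \Theta_n=t_0+\sum_{j=1}^m(t_j-t_{j-1})\,g(L_n-x_{j,n}),\qquad B_n=H_n+\Theta_n.
\end{gather*}
Thus $\Theta_n$ is a staircase function of $L_n$ that rises from $t_{j-1}$ to $t_j$ on $[x_{j,n},x_{j,n}+1]$.
Since $8\tanh(x_{j,n}/n)=u_j$, we have, for large $n$,
\begin{equation}\label{equ staircase}
 \|\Theta_n\|\le8,\qquad\|B_n\|\le11,\qquad\|\Theta_n-Y_n\|\le\eta+8/n.
\end{equation}

Represent $\cB=\ell^\infty(\cA)/c_0(\cA)$ faithfully and unitally on a Hilbert space $\cH$.
We denote the class of a bounded sequence by omitting the index $n$.
Suppose that the sequences $X_n(s)$ are bounded and equicontinuous in a parameter $s$ from a compact metric space, and that every $X(s)$ is invertible.
Then, for large $n$, the element $X_n(s)$ is invertible in $\cA$ for all $s$.
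We use this observation without further comment.

By Lemma~\ref{lem weighted}\,$(2)$, $Y$ commutes with $H$.
It also commutes with the class of every bounded sequence of functions of $L_n$.
Hence the spectral subspaces $\cH(J)$ of $Y$, for Borel sets $J\subseteq[-8,8]$, reduce $H,F,S,\Theta$, and $B$.
Put $\cH_0=\cH((-8,8))$.

\begin{lemma}\label{lem limit}
The operators just defined have these properties:
\begin{enumerate}
\item[$(1)$] $\sigma(S)\subseteq\sigma(T)$;
\item[$(2)$] $F\ge0$ on $\cH((-8,8])$ and $F\le0$ on $\cH([-8,8))$;
\item[$(3)$] the restriction of $S$ to $\cH_0$ equals that of $iH$, and its spectrum lies in $\sigma(T)\cap\ell$;
\item[$(4)$] for $0\le k\le m$, we have $\Theta=t_k$ on $\cH(J_k)$ and $|H+t_k|\ge w$ on $\cH(\overline{J_k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion $(1)$ follows from Lemma~\ref{lem resolvent}.
Write $F_n=F_n^+-F_n^-$, where $F_n^\pm=\frac12\eps_ne^{\pm2L_n}$, so that $0\le F_n^\pm\le3/2$.
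Splitting the spectrum of $L_n$ at $n^{3/2}$ gives
\begin{equation*}
 \|F_n^+(8-Y_n)\|\le\max\bigl\{8e^{-n^2+2n^{3/2}},\,12(1-\tanh\sqrt n)\bigr\}\to0.
\end{equation*}
Thus $F^+(8-Y)=0$, and similarly $F^-(8+Y)=0$.
This proves $(2)$, and $(3)$ follows from $(1)$ and $(2)$.

If $f\in C([-8,8])$ has support contained in $J_k$, then $f(Y_n)(\Theta_n-t_k)=0$ for large $n$.
Hence $\Theta=t_k$ on $\cH(J_k)$.
For $0<k<m$, the inequality in $(4)$ follows from $(3)$, since $\overline{J_k}\subseteq(-8,8)$.
For $k=0$ and $k=m$, it follows from $\|H\|\le3$.
\end{proof}

By $(4)$, the operator $B$ has a spectral gap at $0$ away from the $m$ eigenspaces $\cH(\{u_j\})$.
The condition $T+it_j\in\GL_0(\cA)$ allows us to choose a sign of $B$ that does not mix these eigenspaces.

\begin{lemma}\label{lem sign}
There are self-adjoint unitaries $Z_n\in\cA$ such that $ZY=YZ$ and $ZB=BZ=|B|$.
\end{lemma}

\begin{proof}
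Let $h(x)=\max\{-w,\min\{w,x\}\}$ and $N_n=Y_n+ih(B_n)$.
Then $N$ is normal.
By Lemma~\ref{lem limit}\,$(4)$, its spectrum is contained in the ladder
\begin{equation*}
 \Gamma=\{x\pm iw\colon|x|\le8\}\cup\{u_j+iy\colon1\le j\le m,\ |y|\le w\}.
\end{equation*}
The bounded components of $\mathbb C\setminus\Gamma$ are the rectangles $J_k+i(-w,w)$ with $0<k<m$, and the $k$th rectangle contains $t_k$.

Fix $0<k<m$.
For $0\le s\le1$, consider
\begin{align*}
 X(s)&=F+s(Y-t_k)+i(H+t_k),\\
 X'(s)&=(1-s)F+(Y-t_k)+i\bigl((1-s)(H+t_k)+sh(B)\bigr).
\end{align*}
The operator $X(0)=S+it_k$ is invertible by Lemma~\ref{lem limit}\,$(1)$.
Every other operator on these paths is reduced by the decomposition
\begin{equation*}
 \cH=\cH([-8,u_k])\oplus\cH(J_k)\oplus\cH([u_{k+1},8]).
\end{equation*}
By Lemma~\ref{lem limit}\,$(2)$, its real part is negative and invertible on the first summand, and positive and invertible on the third.
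On the second summand, we have $F=0$ and $H+t_k=B$, so the operator is normal and its imaginary part has modulus at least $w$.
Thus both paths consist of invertible operators.

For large $n$, the corresponding paths in $\cA$ join $S_n+it_k$ to $N_n-t_k$ within $\GL(\cA)$.
Since $S_n+it_k$ is similar to $T+it_k$, we obtain $N_n-t_k\in\GL_0(\cA)$.
Every $\lambda\notin\Gamma$ can be joined within $\mathbb C\setminus\Gamma$ to one of these points $t_k$ or to a point of modulus greater than $9\ge\sup_n\|N_n\|$.
Hence $N_n-\lambda\in\GL_0(\cA)$ for large $n$.
As $\Gamma$ is nowhere dense, we may apply this to finite sets off $\Gamma$ that are arbitrarily dense in the disc $|\lambda|\le9$.
It follows that $d_1(N_n)\to0$.

By \eqref{equ KS}, there are $N_n'\in\mathcal N_f$ with $\|N_n-N_n'\|\to0$.
Let $Z_n=2\chi_{[0,\infty)}(\im N_n')-I$.
Then $Z_n$ commutes with $\re N_n'$, and $Z_n\im N_n'=|\im N_n'|$.
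Therefore $ZY=YZ$ and $Zh(B)=|h(B)|$.
Multiplying the latter identity on the right by $\max\{1,|B|/w\}$ gives $ZB=|B|$, and taking adjoints gives $BZ=|B|$.
\end{proof}

We now open a gap in the spectrum of $B$ by a perturbation that is small in the weighted norm.
This is possible because $Z_n$ is needed only on intervals of the spectrum of $L_n$ whose length does not depend on $n$.

\begin{lemma}\label{lem gap}
There are $c>0$ and self-adjoint elements $W_n\in\cA$ such that, for large $n$,
\begin{equation*}
 \|W_n\|_{L_n}\le\min\{1,\eta/4\},\qquad(B_n+W_n)^2\ge c.
\end{equation*}
Moreover, $W$ commutes with $Y$ and vanishes on $\cH_0^\perp$.
\end{lemma}

\begin{proof}
Let $\rho\ge1$ be a constant to be chosen below.
Put
\begin{equation*}
 G_{j,n}^\pm=g\bigl(\rho^{-1}(L_n-x_{j,n})\pm1\bigr)\quad(1\le j\le m),\qquad G_{0,n}^-=I,\qquad G_{m+1,n}^+=0,
\end{equation*}
and
\begin{equation*}
 C_{j,n}=G_{j,n}^+-G_{j,n}^-\quad(1\le j\le m),\qquad
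 \Psi_{k,n}=G_{k,n}^--G_{k+1,n}^+\quad(0\le k\le m).
\end{equation*}
For large $n$, these $2m+1$ elements are positive and have sum $I$.
As a function of $L_n$, the element $C_{j,n}$ is supported in $[x_{j,n}-\rho,x_{j,n}+2\rho]$.
Hence $YC_j=u_jC_j$.
Since $Z$ commutes with $Y$, it follows that $C_jZC_k=0$ for $j\ne k$.

The element $\Psi_{k,n}$ is supported where $\Theta_n=t_k$ and $Y_n\in\overline{J_k}$.
So Lemma~\ref{lem limit}\,$(4)$ gives $\|B\Psi_k\xi\|\ge w\|\Psi_k\xi\|$ for $\xi\in\cH$.
By Lemma~\ref{lem weighted}\,$(1)$, we have $\|[e^{isL_n},H_n]\|\le3|s|$ for real $s$.
Writing $g'$ as a Fourier integral, we deduce that
\begin{equation*}
 \|[\Psi_k,B]\|=\|[\Psi_k,H]\|\le c_0/\rho,
\end{equation*}
where $c_0$ depends only on $g$.
Thus $w\|\Psi_k\xi\|\le\|B\xi\|+c_0/\rho$ for every unit vector $\xi$.
Put $A=\sum_jC_j$ and $q=(m+1)/w$, and fix $\rho\ge1$ with $qc_0/\rho\le1/4$.
Summing over $k$ gives
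\begin{equation}\label{equ localization}
 \|(I-A)\xi\|\le q\|B\xi\|+\tfrac14\qquad(\|\xi\|=1).
\end{equation}

For $\gamma>0$, define $W_n=\gamma\sum_jC_{j,n}Z_nC_{j,n}$.
The supports of the $C_{j,n}$ give $\|W_n\|_{L_n}\le m\gamma e^{3\rho}$.
Fix $\gamma\le1/(44q^2)$ so small that this is at most $\min\{1,\eta/4\}$.
In $\cB$ we have $W=\gamma AZA$, which commutes with $Y$ and vanishes on $\cH_0^\perp$.

Let $\xi$ be a unit vector and $a=\|B\xi\|=\|BZ\xi\|$.
By \eqref{equ localization}, the vectors $ZA\xi$ and $AZ\xi$, which have norm at most $1$, both lie within $qa+1/4$ of the unit vector $Z\xi$.
Since $|B|\ge B^2/11$, we obtain
\begin{align*}
 \re\langle Z(B+W)\xi,\xi\rangle
 &=\langle|B|\xi,\xi\rangle+\gamma\re\langle ZA\xi,AZ\xi\rangle\\
 &\ge\frac{a^2}{11}+\gamma\Bigl(\frac12-2qa\Bigr)
 \ge\frac\gamma2-11q^2\gamma^2\ge\frac\gamma4.
\end{align*}
Hence $B+W$ is invertible, with inverse of norm at most $4/\gamma$.
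We may take $c=\gamma^2/25$.
\end{proof}

These lemmas supply the required perturbation.

\begin{proof}[Proof of Proposition~\ref{prop line}]
Put $D_n=B_n+W_n$ and $\alpha=\eta/48$.
For large $n$, we have $D_n^2\ge c$ and $\|D_n\|_{L_n}\le12$.
Define
\begin{equation*}
 V_n=i(\Theta_n-Y_n+W_n)+\alpha\Phi_nD_n\Phi_n,\qquad E_n=e^{-L_n}V_ne^{L_n}.
\end{equation*}
Functions of $L_n$ commute with $e^{L_n}$.
So \eqref{equ staircase} and Lemma~\ref{lem gap} show that $\|V_n\|$ and $\|E_n\|$ are at most $\eta+8/n+\eta/4+\eta/4$, and hence at most $2\eta$ for large $n$.
Since $T+sE_n$ is similar to $S_n+sV_n$, it suffices to locate the spectrum of the latter.

We first treat $K$.
The operator $V$ commutes with $Y$.
It vanishes on $\cH_0^\perp=\cH(\{-8,8\})$, where $\Theta=Y$ and $W=\Phi=0$.
Thus $S+sV$ agrees with $S$ on $\cH_0^\perp$.
On $\cH_0$, it is within $2\eta$ of a normal operator with spectrum in $\sigma(T)\cap\ell$, by Lemma~\ref{lem limit}\,$(3)$.
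Therefore $S+sV-z$ is invertible for all $z\in K$ and $0\le s\le1$.
The same then holds for $S_n+sV_n-z$ when $n$ is large.

It remains to treat $\ell$, and here we work in $\cA$.
We have
\begin{equation*}
 S_n+V_n=F_n+i(D_n-Y_n)+\alpha\Phi_nD_n\Phi_n.
\end{equation*}
Hence, for every real $t$,
\begin{equation}\label{equ lyapunov}
 \re\bigl(D_n(S_n+V_n-it)\bigr)
 =\re(D_nF_n)-\tfrac i2[D_n,Y_n]+\alpha\re(D_n\Phi_nD_n\Phi_n).
\end{equation}
Since $D_n\Phi_nD_n\Phi_n=\Phi_n(\Phi_n^{-1}D_n\Phi_n)D_n\Phi_n$, Lemma~\ref{lem weighted}\,$(2)$ gives
\begin{equation*}
 -\tfrac i2[D_n,Y_n]\ge-\frac{96}n\Phi_n^2,\qquad
 \re(D_n\Phi_nD_n\Phi_n)\ge\Bigl(c-\frac{576}n\Bigr)\Phi_n^2.
\end{equation*}
By Lemma~\ref{lem weighted}\,$(3)$, applied to $H_n+W_n$,
\begin{equation*}
 \re(D_nF_n)\ge\eps_n(\Theta_n\sinh2L_n-4\cosh2L_n).
\end{equation*}
The right-hand side is a function of $L_n$.
Choose $b\ge1$ such that $|x_{j,n}|+1\le bn$ for all $j$ and $n$.
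Where $|L_n|\ge bn$, we have $\Theta_n=8\operatorname{sgn}L_n$, so this function is nonnegative.
Where $|L_n|\le bn$, it is at least $-12\eps_n\cosh(2bn)$, while $\Phi_n\ge\sech b$.
Consequently,
\begin{equation*}
 \re(D_nF_n)\ge-12e^{-n^2}\cosh(2bn)\cosh^2(b)\,\Phi_n^2.
\end{equation*}
The scalar coefficient tends to $0$.
For large $n$, the right-hand side of \eqref{equ lyapunov} is therefore at least $\frac12\alpha c\,\Phi_n^2$, which is positive and invertible in $\cA$.
Thus $D_n(S_n+V_n-it)$ is invertible for every real $t$.
Since $D_n$ is invertible, $\sigma(S_n+V_n)$ misses $\ell$.
We take $E=E_n$ for a sufficiently large $n$.
\end{proof}

The control on $K$ lets us repeat the construction on parallel lines.

\begin{corollary}\label{cor parallel}
Suppose that $\ell_1,\dots,\ell_p$ are parallel lines at mutual distances greater than $2\eta$, each $\eta$-admissible for $T\in\cA$.
Then there is $T'\in\cA$ with $\|T'-T\|\le2p\eta$ whose spectrum misses all these lines and lies within $3p\eta$ of $\sigma(T)$.
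\end{corollary}

\begin{proof}
Let $M_j\subseteq\ell_j$ be the sets in the definition of admissibility.
Let $\Omega$ be a closed disc centered at $0$ of radius greater than $\|T\|+2p\eta$, and put $T_0=T$.
Suppose that $\|T_{j-1}-T\|\le2(j-1)\eta$, that $\sigma(T_{j-1})$ misses $\ell_1,\dots,\ell_{j-1}$, and that $T_{j-1}-\mu\in\GL_0(\cA)$ for all $\mu\in M_j\cup\dots\cup M_p$.
Apply Proposition~\ref{prop line} to $T_{j-1}$ and $\ell_j$ with
\begin{equation*}
 K=\Omega\cap\Bigl(\bigcup_{k<j}\ell_k\cup\bigcup_{k>j}M_k\cup\{z\colon\dist(z,\sigma(T_{j-1}))\ge3\eta\}\Bigr).
\end{equation*}
Put $T_j=T_{j-1}+E$.
The path $T_{j-1}+sE$ shows that $T_j-\mu\in\GL_0(\cA)$ for $\mu\in\Omega\cap M_k$ with $k>j$.
The same holds for every $\mu\notin\Omega$, because $|\mu|>\|T_j\|$.
Thus $T_j$ satisfies the inductive hypotheses, and $\sigma(T_j)$ lies within $3\eta$ of $\sigma(T_{j-1})$.
Take $T'=T_p$.
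\end{proof}

\section{Approximation by algebraic elements}\label{sec algebraic}

Condition $(1)$ of Theorem~\ref{thm main} provides a separate perturbation for each $\lambda$.
Lagrange interpolation combines finitely many of them into one.

\begin{lemma}\label{lem interpolation}
Suppose that $\cA$ is a unital $C^*$-algebra, $T\in\cA$, and $\lambda_1,\dots,\lambda_r$ are distinct scalars such that each $T-\lambda_j$ is in the closure of $\GL_0(\cA)$.
Then $T$ is a limit of elements $T'$ with $T'-\lambda_j\in\GL_0(\cA)$ for every $j$.
\end{lemma}

\begin{proof}
Choose polynomials $p_k$ with $p_k(\lambda_j)=\delta_{jk}$, and write
\begin{equation*}
 p_k(z)=\delta_{jk}+(z-\lambda_j)q_{jk}(z).
\end{equation*}
There are arbitrarily small $E_j\in\cA$ with $T-\lambda_j+E_j\in\GL_0(\cA)$.
When they are small enough, the linear system
\begin{equation*}
 X_j=E_j\Bigl(I+\sum_kq_{jk}(T)X_k\Bigr)\qquad(1\le j\le r)
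\end{equation*}
has a solution given by a Neumann series, and this solution tends to $0$ with $\max_j\|E_j\|$.
Put $T'=T+\sum_kp_k(T)X_k$.
Then
\begin{align*}
 T'-\lambda_j&=(T-\lambda_j)\Bigl(I+\sum_kq_{jk}(T)X_k\Bigr)+X_j\\
 &=(T-\lambda_j+E_j)\Bigl(I+\sum_kq_{jk}(T)X_k\Bigr).
\end{align*}
Both factors belong to $\GL_0(\cA)$ when the $E_j$ are sufficiently small.
\end{proof}

Call $T\in\cA$ \emph{triangular} if there are mutually orthogonal projections $Q_1,\dots,Q_r\in\cA$ with sum $I$ and scalars $\lambda_k$ such that
\begin{equation*}
 Q_jTQ_k=0\quad(j>k),\qquad Q_kTQ_k=\lambda_kQ_k.
\end{equation*}
Such an element is annihilated by $\prod_k(z-\lambda_k)$.
If the $\lambda_k$ are distinct, then $T=\sum_k\lambda_kP_k$ with mutually annihilating idempotents $P_k$ of sum $I$.
Conjugation by $(\sum_kP_k^*P_k)^{1/2}$ turns these idempotents into projections, so $T$ is diagonalizable.
Since the $\lambda_k$ can be moved slightly, every triangular element is a limit of diagonalizable elements.
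Let $\tau(T)$ denote the distance from $T$ to the triangular elements.

Suppose that $\sigma(T)$ is the disjoint union of nonempty compact sets $\Sigma_1,\dots,\Sigma_r$.
Let $R_k\in\cA$ be the range projection of the Riesz idempotent of $\Sigma_1\cup\dots\cup\Sigma_k$, and put $R_0=0$ and $Q_k=R_k-R_{k-1}$.
Then $Q_jTQ_k=0$ for $j>k$, and $Q_kTQ_k$ has spectrum $\Sigma_k$ in $Q_k\cA Q_k$.
Replacing the diagonal blocks by triangular elements of the corners gives
\begin{equation}\label{equ corners}
 \tau(T)\le\max_k\tau(Q_kTQ_k),
\end{equation}
where each term on the right is computed in its corner.
These corners have real rank zero whenever $\cA$ does \cite{BP}.

The next estimate adapts an argument of Apostol and Salinas \cite{AS}, based on Rota's similarity \cite{Rota}.
The sharp bound for the distance to the nilpotent elements of an arbitrary $C^*$-algebra was recently obtained in \cite{Nil}.

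\begin{lemma}\label{lem small-spectrum}
If $\cA$ has real rank zero and the spectrum of $T\in\cA$ lies in an open disc of radius $r$, then $\tau(T)\le4r$.
\end{lemma}

\begin{proof}
We may assume that the disc is centered at $0$.
The element $P=\sum_{k\ge0}r^{-2k}T^{*k}T^k$ satisfies $T^*PT=r^2(P-I)$, so $\|P^{1/2}TP^{-1/2}\|<r$.
By real rank zero, there is a positive invertible $X$ with finite spectrum such that $\|XTX^{-1}\|<r$.
Put $Q_k=\chi_{[2^k,2^{k+1})}(X)$ and $X_0=\sum_k2^kQ_k$.
Then $\|X_0TX_0^{-1}\|\le2r$, and for $d\ge0$,
\begin{equation*}
 \Bigl\|\sum_kQ_{k+d}TQ_k\Bigr\|=2^{-d}\Bigl\|\sum_kQ_{k+d}X_0TX_0^{-1}Q_k\Bigr\|\le2^{1-d}r.
\end{equation*}
Summing over $d$ shows that $T$ is within $4r$ of the triangular element $\sum_{j<k}Q_jTQ_k$.
\end{proof}

All the ingredients for the three theorems are now in place.

\begin{proof}[Proof of Theorem~\ref{thm main}]
Clearly $(4)\Rightarrow(3)\Rightarrow(2)$.

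$(2)\Rightarrow(1)$.
If $T'$ has finite spectrum, then its resolvent set is connected and dense, so every $T'-\lambda$ is in the closure of $\GL_0(\cA)$.
This property passes to limits.

$(1)\Rightarrow(4)$.
We may assume that $\|T\|\le1$, and it suffices to show that $\tau(T)=0$.
Fix an integer $q\ge2$, and put $\delta=1/q$, $p=4q^2+1$, and $\eta=\delta/(2p)$.
Then $2\eta<\delta^2$.

Consider the $p$ vertical lines $\re z=j\delta^2$ with $|j|\le2q^2$.
Apply Lemma~\ref{lem interpolation} to the finitely many points of $\delta^2\mathbb Z+i\eta\mathbb Z$ of modulus at most $2$.
This gives $T_1$, with $\|T_1-T\|<\delta$, for which all these lines are $\eta$-admissible.
By Corollary~\ref{cor parallel}, there is $T_2$ with $\|T_2-T\|<2\delta$ whose spectrum misses these lines.
In particular, $\|T_2\|<2$.

Split $\sigma(T_2)$ along the vertical lines, and let $A$ be one of the resulting diagonal blocks, regarded as an element of its corner.
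Then $\|A\|<2$, and $\sigma(A)$ lies strictly between two consecutive vertical lines.
Every point whose real part is in $\delta^2\mathbb Z$ therefore belongs to the unbounded component of the resolvent set of $A$.
Hence the horizontal lines $\im z=k\delta$ with $|k|\le2q$ are $(\delta^2/2)$-admissible for $A$.
There are at most $5q$ of them.
Corollary~\ref{cor parallel}, applied in the corner, gives $A'$ with $\|A'-A\|\le5\delta$ whose spectrum misses these lines and lies within $15\delta/2$ of $\sigma(A)$.

The horizontal lines split $\sigma(A')$ into compact sets.
Each is contained in a rectangle with sides $16\delta$ and $8\delta$, and hence in an open disc of radius $9\delta$.
By \eqref{equ corners} and Lemma~\ref{lem small-spectrum}, $\tau(A')\le36\delta$, so $\tau(A)\le41\delta$.
Another application of \eqref{equ corners} gives $\tau(T_2)\le41\delta$.
Thus $\tau(T)\le43/q$ for every $q\ge2$, and $\tau(T)=0$.
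\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm uniform}]
Suppose that the assertion fails for some $\eps>0$.
For each $n$, choose a counterexample $T_n\in\cA_n$ with $\delta=1/n$ and $\kappa=n$.
The algebra $\cB=\prod_n\cA_n/\bigoplus_n\cA_n$ has real rank zero.
Let $T\in\cB$ be the class of $(T_n)$, and fix $\lambda\in\mathbb C$.

The element $T_n-\lambda$ is within $2/n$ of some $G_n\in\GL_0(\cA_n)$.
By Lin's theorem \cite{Lin93}, in real rank zero every unitary connected to the identity is a limit of unitaries with finite spectrum.
So the unitary part of $G_n$ is within $1/n$ of $e^{iH_n}$ for a self-adjoint $H_n$ with $\|H_n\|\le\pi$.
It follows that $T-\lambda=e^{iH}G$, where $H\in\cB$ is self-adjoint and $G\in\cB$ is positive.
Hence $T-\lambda$ is in the closure of $\GL_0(\cB)$.

By Theorem~\ref{thm main}, $\|T-XNX^{-1}\|<\eps$ for an invertible $X\in\cB$ and a normal $N\in\cB$ with finite spectrum.
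Lifting the spectral projections of $N$, we represent it by normal elements $N_n$ with $\sigma(N_n)\subseteq\sigma(N)$.
We also represent $X$ by invertible elements $X_n$ with $\sup_n\|X_n^{\pm1}\|<\infty$.
For large $n$, the pair $X_n,N_n$ contradicts the choice of $T_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm density}]
By Theorem~\ref{thm main}, each of $(1)$ and $(2)$ is equivalent to the density of $\GL_0(\cA)$.
Since $\GL_0(\cA)$ is relatively closed in $\GL(\cA)$, this means that $\GL(\cA)$ is dense and connected.
In stable rank one, $\GL(\cA)/\GL_0(\cA)\cong K_1(\cA)$ by \cite[Theorem~2.10]{Rie}.
Thus $(1)$, $(2)$, and $(3)$ are equivalent.
Finally, \cite[Theorem~1.3]{CMY} states that a unital $C^*$-algebra is $*$-clean if and only if it has real rank zero and satisfies $(3)$.
\end{proof}

We end with some cases in which condition $(1)$ of Theorem~\ref{thm main} takes a simpler form.
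An operator on a separable Hilbert space is \emph{block diagonal} if it is an orthogonal direct sum of operators on finite-dimensional spaces.
The \emph{quasidiagonal} operators are the norm limits of block diagonal operators \cite{Hal}.

\begin{corollary}\label{cor consequences}
Theorem~\ref{thm main} has these special cases:
\begin{enumerate}
\item[$(1)$] An element $T$ of a von Neumann algebra is a limit of algebraic elements if and only if every $T-\lambda$ is a limit of invertible elements. In a finite von Neumann algebra, this holds for every $T$.
\item[$(2)$] Suppose that $\cA$ is simple, unital, and of real rank zero, and that it has stable rank one or is purely infinite. Then $T\in\cA$ is a limit of algebraic elements if and only if $T-\lambda\in\GL_0(\cA)$ whenever $T-\lambda$ is left or right invertible.
\item[$(3)$] Every quasidiagonal operator is a limit of algebraic block diagonal operators.
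\end{enumerate}
\end{corollary}

\begin{proof}
A von Neumann algebra has real rank zero and a connected invertible group, and this group is dense when the algebra is finite.
This gives $(1)$.
A block diagonal operator belongs to a product of matrix algebras, which is a finite von Neumann algebra, so $(3)$ follows from $(1)$.

For $(2)$, note that a one-sided invertible element in the closure of $\GL_0(\cA)$ belongs to $\GL_0(\cA)$.
It remains to show that this closure contains every $X$ that is neither left nor right invertible.
Such an $X$ is a limit of invertible elements, by stable rank one or, in the purely infinite case, by \cite[Theorem~4.5]{Ror}.
By polar decomposition and real rank zero, $X$ is then a limit of products $UH$, where $U$ is unitary and $H\ge0$ has finite spectrum containing $0$.
Let $Q\ne0$ be the kernel projection of $H$.
Since $Q$ is full, the inclusion induces an isomorphism $K_1(Q\cA Q)\cong K_1(\cA)$.
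In both algebras, the components of the unitary group correspond bijectively to the $K_1$-classes, by \cite[Theorem~2.10]{Rie} or \cite[Theorem~1.9]{Cun}.
Hence there is a unitary $V\in Q\cA Q$ such that $U'=U(V+I-Q)$ belongs to $\GL_0(\cA)$.
Then $UH=U'H$ is in the closure of $\GL_0(\cA)$, and so is $X$.
\end{proof}

\end{document}
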